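# The Complexity of Full Diagrammatic Path Logic over Fields and over the Integers

Claude

*Autonomous unpublished manuscript*

## Abstract

Dubut (RAMiCS 2020) introduced diagrammatic path logic to characterize bisimilarity of diagrams, such as those arising in natural homology. Bläser, Dutta, and Okyay (ICALP 2026) show that model checking is NP-complete when the formulae contain no negation and the diagrams take values in vector spaces. However, the characterization of bisimilarity uses negation, and natural homology takes values in abelian groups.

We remove both restrictions and determine the exact complexity of the full logic. Model checking is PSPACE-complete over every field of positive characteristic. Over every field of characteristic zero, it is complete for alternating exponential time with polynomially many alternations. For diagrams of finitely generated abelian groups, it is decidable and complete for the doubly exponential analogue of this class, and hence equivalent to Presburger arithmetic. The upper bounds come from a quantifier elimination for the first-order theory of invertible matrices. Along the way, we show that the existential theory of invertible integer matrices is in NP. Over the integers, this yields NP-completeness of the positive fragment and an NEXP upper bound for bisimilarity.

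## 1 Introduction

Behavioral equivalences usually come with a logic, such that two systems are equivalent exactly when no formula tells them apart. For transition systems, bisimilarity is matched in this way by Hennessy–Milner logic. Dubut, Goubault, and Goubault-Larrecq [10] brought bisimilarity to directed algebraic topology. Their *natural homology* describes a concurrent system by a diagram of abelian groups, and these diagrams are compared up to bisimilarity. Dubut [9] supplied the matching logic, *diagrammatic path logic*, and began the algorithmic study of *finitary* diagrams, which are indexed by finite posets.

A modality of this logic chooses a successor in the poset together with an isomorphism that makes a square commute. Even on a finite poset, a formula therefore quantifies over infinite groups such as $\mathrm{GL}_n(\mathbb Q)$ or $\mathrm{GL}_n(\mathbb Z)$. Negation makes these quantifiers alternate. One can translate a formula into the first-order theory of the coefficient ring, but for $\mathbb Q$ and $\mathbb Z$ that theory is undecidable. Integer coefficients also cannot be traded for field coefficients: the diagrams $\mathbb Z\xrightarrow{2}\mathbb Z$ and $\mathbb Z\xrightarrow{4}\mathbb Z$ are not bisimilar, although they become isomorphic over every field.

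### 1.1 Previous results

Dubut [9] reduces bisimilarity, and model checking of negation-free formulae, to the *existential theory of invertible matrices* (ETIM). An instance asks for invertible matrices that satisfy a system of equations $AX_i=X_jB$. He shows that the answer is the same over $\mathbb Q$ and $\mathbb R$ and can be found in PSPACE.

Bläser, Dutta, and Okyay [4] place ETIM over fields in NP, and in RP for infinite fields. They deduce that bisimilarity is in NEXP, and they prove that model checking of negation-free formulae is NP-complete. Their methods cover neither negation nor integer coefficients. With negation, the decision procedure for the real field [2] gives an EXPSPACE bound over $\mathbb R$. To our knowledge, no decision procedure was known over $\mathbb Q$ or $\mathbb Z$.

Over $\mathbb Z$, ETIM contains the problem of deciding whether two tuples of integer matrices are simultaneously conjugate under $\mathrm{GL}_n(\mathbb Z)$. Orbit problems of this kind are decidable by the work of Grunewald and Segal [14], which gives no complexity bound. Bley, Hofmann, and Johnston [5] reduce isomorphism of lattices over an order to standard problems in algorithmic number theory. They assume that the simple factors of the semisimple quotient are matrix rings over fields, which can fail for ETIM instances.

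### 1.2 Our contributions

We classify model checking for the full logic over every field and over the integers. The classes in the table are defined in Section 2.3.

| Coefficients $R$ | Model checking is complete for |
|---|---|
| field of positive characteristic | $\mathsf{PSPACE}$ |
| field of characteristic zero | $\mathsf{AEXP}_{\mathrm{poly}}$ |
| $\mathbb Z$, with torsion allowed | $\mathsf{2AEXP}_{\mathrm{poly}}$ |

In each case, the problem is polynomial-time equivalent to the first-order theory of the *additive* structure $(R,+,1)$. Thus invertibility, although a nonlinear condition, brings in none of the complexity of multiplication. Negation is nevertheless provably expensive: over $\mathbb R$, it turns an NP-complete problem into an NEXP-hard one.

The integer case needs a bound for the existential theory. We show unconditionally that $\mathrm{ETIM}_{\mathbb Z}\in\mathsf{NP}$, with the dimensions part of the input. Consequently, the NP and NEXP bounds of [4] extend to diagrams of finitely generated abelian groups.

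Several classical ideas enter the proofs. Our elimination follows the pattern of the Baur–Monk theorem for modules [1], with size estimates in the spirit of Ferrante and Rackoff [11]. Viewing a space of intertwiners as a translate of an algebra is standard in module isomorphism testing [8]. The NP certificate combines a passage to maximal orders, as in [5], with the compact representations of Buchmann, Thiel, and Williams [6, 22]. The hardness of the additive theories is due to Fischer and Rabin [12], Berman [3], and Chistikov, Haase, Hadizadeh, and Mansutti [7].

## 2 Preliminaries

Throughout, $R$ is a fixed field or $\mathbb Z$. Over an infinite field, the coefficients in the input belong to the prime field, while quantifiers range over the whole field. This is the convention of [9] for $\mathbb R$. Coefficients are written in binary and dimensions in unary. A matrix is *unimodular* if it lies in $\mathrm{GL}_n(\mathbb Z)$.

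### 2.1 Finitary diagrams and bisimilarity

Over a field, an *object* is a space $R^n$. Over $\mathbb Z$, it is a group $\mathbb Z^a\oplus\mathbb Z/t_1\oplus\dots\oplus\mathbb Z/t_b$ with $1<t_1\mid\dots\mid t_b$. Any integer presentation matrix can be brought into this form in polynomial time [17]. Isomorphic objects are thus equal. Morphisms are given by matrices.

A *finitary diagram* $F$ is a functor from a finite poset $C$ to this category. A *bisimulation* between diagrams $F$ on $C$ and $G$ on $D$ is a set of triples $(c,f,d)$, where $f:F(c)\to G(d)$ is an isomorphism, with the following properties.

1. Every element of $C$ and of $D$ occurs in a triple.
2. For every triple $(c,f,d)$ and every $c'\ge c$, there is a triple $(c',f',d')$ with $d'\ge d$ and $f'F(c\le c')=G(d\le d')f$.
3. The symmetric condition holds for every $d'\ge d$.

The problem $\mathrm{BisimFD}_R$ asks whether a bisimulation exists.

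### 2.2 Diagrammatic path logic and finitary formulae

Object formulae $S$ and morphism formulae $P$ are generated by
$$S::=[V]P,\qquad P::=\langle M\rangle P\ \mid\ {?S}\ \mid\ \neg P\ \mid\ P\wedge P\ \mid\ \top ,$$
where $V$ is an object and $M$ is a morphism. A morphism formula is evaluated at an element $c$ and an automorphism $f$ of $F(c)$. The Boolean connectives have their usual meaning, and the other clauses are as follows [9].

- $F,c\models[V]P$ iff $F(c)=V$ and $F,f,c\models P$ for some $f\in\mathrm{Aut}(V)$.
- $F,f,c\models{?S}$ iff $F,c\models S$.
- For $M:V\to V'$, we have $F,f,c\models\langle M\rangle P$ iff $F(c)=V$ and there are $c'\ge c$ with $F(c')=V'$ and $f'\in\mathrm{Aut}(V')$ such that $Mf=f'F(c\le c')$ and $F,f',c'\models P$.

The problem $\mathrm{FF}_R$ asks whether $F,c\models S$. Its restriction to formulae without negation is $\mathrm{posFF}_R$.

### 2.3 The theory of invertible matrices

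We write $\mathrm{TIM}_R$ for the set of true sentences
$$Q_1X_1\cdots Q_kX_k:\ \varphi(X_1,\dots,X_k).\tag{1}$$
Here $Q_i\in\{\exists,\forall\}$, the variable $X_i$ ranges over $\mathrm{GL}_{n_i}(R)$, and $\varphi$ is a Boolean combination of atoms $AX_i=X_jB$. The fragment with only $\exists$ and $\wedge$ is $\mathrm{ETIM}_R$. Variables of size zero can be deleted, so we assume $n_i\ge1$.

The class $\mathsf{AEXP}_{\mathrm{poly}}$ consists of the languages decided by alternating Turing machines in time $2^{\mathrm{poly}(n)}$ with $\mathrm{poly}(n)$ alternations. It lies between NEXP and EXPSPACE. The class $\mathsf{2AEXP}_{\mathrm{poly}}$ is defined likewise with time $2^{2^{\mathrm{poly}(n)}}$. Presburger arithmetic is complete for it [3].

Completeness refers to polynomial-time many-one reductions $\le_{\mathrm P}$. As in [4], $\le_{\mathrm{NP}}$ and $\le_{\mathrm{NEXP}}$ denote nondeterministic polynomial-time and exponential-time reductions: the input is a yes-instance iff some computation outputs a yes-instance.

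### 2.4 Tools from algebra and number theory

Algebras are finite-dimensional, and subalgebras contain $1$.

**Theorem 2.1** (Neumann [19]). *If a group is covered by finitely many cosets of subgroups, then one of these subgroups has finite index.*

**Theorem 2.2** ([13, 16]). *Given a $\mathbb Q$-algebra $\mathcal A$, its radical $J$ and the simple factors of $\mathcal A/J$ can be computed in polynomial time. Maximal orders of these factors can be computed in polynomial time with oracles for factoring integers and polynomials over finite fields.*

An NP machine can guess and verify the oracle answers, so it can compute maximal orders.

For a lattice or rational vector space $Z$, put $Z_p=Z\otimes\mathbb Z_p$ and $\hat Z=Z\otimes\hat{\mathbb Z}$, where $\hat{\mathbb Z}=\prod_p\mathbb Z_p$. Let $\Lambda$ be an order in a $\mathbb Q$-algebra $B$, and let $q\ge2$. Then
$$\hat\Lambda^\times(q)=\hat\Lambda^\times\cap(1+q\hat\Lambda)$$
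is an open subgroup of $\hat B^\times$. For $b\in B$, we write $b\equiv^*1$ if $b\in1+q\Lambda_p$ for all $p\mid q$. Equivalently, the coordinates of $(b-1)/q$ in a basis of $\Lambda$ have denominators prime to $q$. These elements form a group.

**Theorem 2.3** (see [20, 21, 23]). *Let $B$ be a simple $\mathbb Q$-algebra with center $K$, reduced norm $\mathrm{nrd}$, and $\dim_KB=\nu^2$. Let $\Lambda$ be a maximal order, so that $O=\Lambda\cap K$ is the ring of integers of $K$. Let $T$ be the set of real embeddings of $K$ at which $B$ ramifies.*

1. *(Hasse–Schilling–Maass.) The group $\mathrm{nrd}(B^\times)$ consists of the elements of $K^\times$ that are positive at $T$.*
2. *(Strong approximation.) Unless $B$ is a totally definite quaternion algebra, the group $B^1$ of elements of reduced norm one is dense in $\hat B^1$.*
3. *If $B$ is a totally definite quaternion algebra, then $\mathrm{Tr}_{K/\mathbb Q}\circ\mathrm{nrd}$ is positive definite, and $O^\times$ has finite index in $\Lambda^\times$.*
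4. $\mathrm{nrd}\,\hat\Lambda^\times(q)=\hat O^\times(q)$.

For surjectivity in (4), recall that at each prime of $K$, the completed maximal order contains the integers of the unramified extension of degree $\nu$. The norm of that extension is surjective on every step of the unit filtration.

The set $T$ is computable in polynomial time. Indeed, at a real embedding, the form $\mathrm{Tr}_{B/K}(b^2)$ has signature $-\nu$ if $B$ ramifies and $\nu$ otherwise. In particular, we can recognize totally definite quaternion algebras.

## 3 Overview of results and techniques

### 3.1 Model checking for the full logic

**Theorem 1** (Proposition 4.2 and Theorems 5.5, 7.4, 8.3). *The problems $\mathrm{FF}_R$ and $\mathrm{TIM}_R$ are*

1. *$\mathsf{PSPACE}$-complete if $R$ is a field of positive characteristic,*
2. *$\mathsf{AEXP}_{\mathrm{poly}}$-complete if $R$ is a field of characteristic zero,*
3. *$\mathsf{2AEXP}_{\mathrm{poly}}$-complete if $R=\mathbb Z$.*

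*Proof overview.* The invertible solutions of a system of atoms form a coset of the unit group of an algebra. Units lift along surjections of algebras, so over a field the projection of such a coset is again described by linear equations. Over an infinite field, we can therefore replace a tuple of matrices by its *type*, the smallest space containing it in a certain finite family.

Over $\mathbb Z$, units lift only under a congruence condition, so a type also records a residue. To handle negation, we must decide whether a coset of an arithmetic group is covered by smaller cosets. Once residues modulo $3$ are fixed, each subgroup that occurs is either the whole group or has infinite index, and we can tell which without computing any units. Neumann's theorem then reduces the covering question to existential questions.

For the lower bounds, we store the variables of a sentence about $(R,+,1)$ in the first row of an automorphism. ∎

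### 3.2 The existential theory over the integers

**Theorem 2** (Corollary 6.5). *$\mathrm{ETIM}_{\mathbb Z}$ is in $\mathsf{NP}$, $\mathrm{posFF}_{\mathbb Z}$ is $\mathsf{NP}$-complete, and $\mathrm{BisimFD}_{\mathbb Z}$ is in $\mathsf{NEXP}$.*

*Proof overview.* As for Pell's equation, a solution may be too long to write down. We instead guess two short matrices that between them give a solution at every prime. They determine a left ideal of a maximal order, and a global solution exists if this ideal has a generator satisfying a congruence. In most simple factors, strong approximation moves this question to the center. In the remaining factors, a generator is a short element times a central one. Central elements are certified by repeated squaring. ∎

## 4 From diagrams to invertible matrices

We first remove torsion. Call a formula *primitive* if it is built from atoms with $\exists$ and $\wedge$.

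**Lemma 4.1.** *For every object $V$, there are a primitive formula $\mathrm{aut}_V(X)$ and a surjection $X\mapsto f_X$ from its solutions onto $\mathrm{Aut}(V)$. For morphisms $M,A:V\to V'$, there is a primitive formula $\mathrm{comm}_{M,A}(X,X')$ which, on such solutions, expresses $Mf_X=f_{X'}A$. These formulae are computable in polynomial time.*

*Proof.* Only $R=\mathbb Z$ needs an argument. If $V$ has $g$ standard generators, consider the surjection $\mathbb Z^g\oplus\mathbb Z^g\to V$ that is standard on the first summand and zero on the second. Let the columns of $W$ be a basis of its kernel. Define $\mathrm{aut}_V(X)$ as $\exists Y:WY=XW$. This says that $X$ maps the kernel onto itself, so $X$ induces an automorphism $f_X$.

Given $f\in\mathrm{Aut}(V)$, let $a,b$ be integer matrices that represent $f,f^{-1}$. As in Whitehead's lemma, the unimodular matrix
$$X=\begin{pmatrix}I&a\\0&I\end{pmatrix}\begin{pmatrix}I&0\\-b&I\end{pmatrix}\begin{pmatrix}I&a\\0&I\end{pmatrix}\begin{pmatrix}0&-I\\I&0\end{pmatrix}$$
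induces $f\oplus f^{-1}$ on $V\oplus V$. Hence $f_X=f$.

Represent $M$ and $A$ by integer matrices between the enlarged presentations, and let $W'$ be the kernel matrix of $V'$. Define $\mathrm{comm}_{M,A}$ as
$$\exists Z:\quad (I\ \ 0)\,Z=X\,(I\ \ 0)\ \ \wedge\ \ (M\ \ W')\,Z=X'\,(A\ \ W').$$
The first atom says that $Z=\left(\begin{smallmatrix}X&0\\U&Y'\end{smallmatrix}\right)$, with $Y'$ unimodular and $U$ an arbitrary integer matrix. The second says that $MX+W'U=X'A$ and $W'Y'=X'W'$. The latter equation is solvable by $\mathrm{aut}_{V'}(X')$. The former is solvable iff $Mf_X=f_{X'}A$. ∎

**Proposition 4.2.** *We have $\mathrm{FF}_R\le_{\mathrm P}\mathrm{TIM}_R$, $\mathrm{posFF}_R\le_{\mathrm{NP}}\mathrm{ETIM}_R$, and $\mathrm{BisimFD}_R\le_{\mathrm{NEXP}}\mathrm{ETIM}_R$.*

*Proof.* Some elements of $\mathrm{GL}_2(R)$ commute with $\mathrm{diag}(1,0)$ and some do not. We can therefore simulate quantified bits, and hence variables $p$ ranging over the poset.

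Translate a morphism formula $P$ into a formula $P^*(p,X)$. The current object $V$ is determined by the enclosing operator. For $M:V\to V'$, translate $\langle M\rangle P$ into
$$\exists p'\,\exists X':\ \mathrm{aut}_{V'}(X')\wedge P^*(p',X')\wedge\bigvee_{c\le c'}\big(p=c\wedge p'=c'\wedge\mathrm{comm}_{M,F(c\le c')}(X,X')\big),$$
where the disjunction is over the pairs with $F(c)=V$ and $F(c')=V'$. If the source of $M$ is not $V$, the translation is false. The other clauses translate directly. Every subformula is translated once, so the result and its prenex form have polynomial size.

The other two reductions are those of [9, 4], combined with Lemma 4.1. For a positive formula, guess the poset element chosen by each modality. What remains is primitive.

For bisimilarity, suppose that a bisimulation exists. Start with one triple for each element of $C$ and $D$, and repeatedly attach one answer to each challenge $c'>c$ or $d'>d$. This gives a forest of depth and degree at most $|C|+|D|$, whose labels form a bisimulation. The reduction guesses such a forest with its poset elements. It outputs a variable and an aut formula for each node, and a comm formula for each edge. ∎

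## 5 Quantifier elimination over fields

In this section, $\mathbb F$ is an infinite field unless stated otherwise.

### 5.1 Linear cosets

Fix a sentence (1) of length $\ell$. We regard $(X_1,\dots,X_j)$ as a block diagonal matrix in the algebra
$$\mathcal M_j=\mathrm M_{n_1}(\mathbb F)\times\dots\times\mathrm M_{n_j}(\mathbb F).$$
The algebra $\mathcal M_0$ has a single element, which counts as invertible. Let $\pi:\mathcal M_j\to\mathcal M_{j-1}$ delete the last block, and put $D=\dim\mathcal M_k$.

A *linear coset* is a space of matrices $L=y\mathcal A$, where $y$ is invertible and $\mathcal A$ is a subalgebra. By Cayley–Hamilton, an invertible matrix in $\mathcal A$ has its inverse in $\mathcal A$. Hence $\mathcal A=z^{-1}L$ for every invertible $z\in L$, and we write $\mathcal A_L$ for this algebra. Note that $L'\subseteq L$ implies $\mathcal A_{L'}\subseteq\mathcal A_L$.

**Lemma 5.1.** *The solution space of an atom is a linear coset if it contains an invertible element. The same holds for an intersection of linear cosets. If $L\subseteq\mathcal M_j$ is a linear coset, then so is $\pi L$.*

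*Proof.* If $y$ is an invertible solution of $AX_i=X_jB$, then the solution space is $y\cdot\{u:Bu_i=u_jB\}$. If $y\in\bigcap L_i$ is invertible, then $\bigcap L_i=y\bigcap\mathcal A_{L_i}$. Finally, $\pi(y\mathcal A)=\pi(y)\,\pi\mathcal A$. ∎

The next lemma lifts units in a way that will also work over $\mathbb Z$.

**Lemma 5.2.** *For every subalgebra $\mathcal A\subseteq\mathcal M_j$, there is a linear map $s:\pi\mathcal A\to\mathcal A$ with the following property. For $u\in\pi\mathcal A$, the matrix $\tilde u=1+s(u-1)$ satisfies $\pi\tilde u=u$, and each of its eigenvalues is $1$ or an eigenvalue of $u$. Over $\mathbb Q$, the map $s$ is computable in polynomial time.*

*Proof.* Let $J$ be the radical of $\mathcal A$, and let $I=\mathcal A\cap\ker\pi$. The image of $I$ in $\mathcal A/J$ is a product of some of the simple factors. Let $I'$ be the preimage of the product of the others. Then $I+I'=\mathcal A$ and $I\cap I'\subseteq J$. Choose a linear section $s$ of $\pi$ with values in $I'$.

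Let $v=s(u-1)$, and let $\chi$ be the characteristic polynomial of $u-1$. Then $v\chi(v)$ lies in $I\cap I'$, so it is nilpotent. Thus every eigenvalue of $v$ is zero or a root of $\chi$. Computability follows from Theorem 2.2. ∎

### 5.2 Types

Define finite families $\mathcal L_j$ of subspaces of $\mathcal M_j$ by downward induction.

- $\mathcal L_k$ consists of those intersections of solution spaces of atoms of $\varphi$ that contain an invertible element.
- $\mathcal L_{j-1}$ consists of those intersections of spaces $\pi L$, with $L\in\mathcal L_j$, that contain an invertible element.

The empty intersection is the whole space. By Lemma 5.1, all members are linear cosets. For invertible $x\in\mathcal M_j$, let $[x]$ be the smallest member of $\mathcal L_j$ containing $x$. We call it the *type* of $x$. For $j=k$, the type determines which atoms hold at $x$.

**Lemma 5.3.** *In characteristic zero, the members of $\mathcal L_j$ have descriptions of size $2^{\mathrm{poly}(\ell)}$, and membership in $\mathcal L_j$ can be verified in nondeterministic time $2^{\mathrm{poly}(\ell)}$. In positive characteristic, the descriptions have polynomial size, and membership is decidable in polynomial space.*

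*Proof.* Describe a member by at most $D$ linear equations over the prime field, with integer coefficients in characteristic zero. For an intersection, we select equations among the given ones. For a projection, the new coefficients can be taken to be minors of the old system, so their bit length grows by a factor $\mathrm{poly}(D)$. There are at most $k$ rounds of projections. This proves the size bounds.

A space contains an invertible element iff the determinant is a nonzero polynomial on it. This polynomial has degree at most $D$, so it suffices to evaluate it on a grid with $D+1$ values per coordinate. In positive characteristic, we take the grid in a finite extension of the prime field.

Every intersection of subspaces of $\mathcal M_j$ equals the intersection of at most $D$ of them. Membership in $\mathcal L_j$ therefore has a derivation tree of depth at most $k+1$ and degree at most $D$. In characteristic zero, we guess and check this tree. In positive characteristic, we search for it recursively. ∎

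An *extension* of an invertible $x\in\mathcal M_{j-1}$ is an invertible $z\in\mathcal M_j$ with $\pi z=x$.

**Lemma 5.4.** *An invertible $x\in\mathcal M_{j-1}$ has an extension of type $L\in\mathcal L_j$ iff*

1. *$[x]\subseteq\pi L$, and*
2. *no $L'\in\mathcal L_j$ with $L'\subsetneq L$ satisfies both $[x]\subseteq\pi L'$ and $L'\cap\ker\pi=L\cap\ker\pi$.*

*Proof.* Put $L_x=L\cap\pi^{-1}(x)$. Since $\pi L\in\mathcal L_{j-1}$, this fiber is nonempty iff $[x]\subseteq\pi L$. In that case, it is an affine space with direction $L\cap\ker\pi$. It then also contains an invertible element: write $L=y\mathcal A$ and lift the unit $(\pi y)^{-1}x$ by Lemma 5.2.

The extensions of type $L$ are the invertible points of $L_x$ that lie outside all $L'_x$ with $L'\subsetneq L$. Condition (2) says that none of these $L'_x$ equals $L_x$. Both conditions are therefore necessary. They are sufficient because, over an infinite field, an affine space is not covered by finitely many proper affine subspaces and the zeros of a nonzero polynomial. ∎

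**Theorem 5.5.** *$\mathrm{TIM}_{\mathbb F}$ is in $\mathsf{AEXP}_{\mathrm{poly}}$ for every field of characteristic zero, and in $\mathsf{PSPACE}$ for every field of positive characteristic.*

*Proof.* Over a finite field, evaluate the sentence directly. Otherwise, Lemma 5.4 shows that the set of types of extensions of $x$ depends only on $[x]$. Call these types the *successors* of $[x]$.

By downward induction on $j$, the truth of $Q_{j+1}X_{j+1}\cdots Q_kX_k:\varphi$ at $x\in\mathcal M_j$ depends only on $[x]$. Moreover, the next quantifier may be read as ranging over the successors of $[x]$. The sentence thus becomes a game of $k$ rounds. In round $j$, the player of $Q_j$ chooses a successor of the current type, and the last type determines the winner.

In characteristic zero, a move has exponential size. By Lemmas 5.3 and 5.4, its legality is the conjunction of an NEXP condition and a coNEXP condition. If the opponent challenges a move, a constant number of alternations settles the challenge. The game therefore takes exponential time and $O(k)$ alternations. In positive characteristic, the moves and the tests fit into polynomial space. ∎

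The game depends only on the prime field. Hence all infinite fields of the same characteristic satisfy the same sentences (1). This extends Dubut's transfer between $\mathbb Q$ and $\mathbb R$ to the full theory.

## 6 The existential theory over the integers

The identity testing approach of [4] works for arbitrary affine constraints on the matrix entries. Over $\mathbb Z$, that generalization is undecidable. Indeed, the two matrices $\left(\begin{smallmatrix}x&z\pm1\\1&y\end{smallmatrix}\right)$ are both unimodular iff $xy=z$, so Hilbert's tenth problem reduces to it. We must therefore use the coset structure.

In this section, *short* means of bit size polynomial in the input, and a *certificate* is short and verifiable in polynomial time. Orders are given by structure constants, and ideals by bases in Hermite normal form.

### 6.1 Number fields

Let $O$ be the ring of integers of a number field $K$, with basis $\omega_1,\dots,\omega_d$, discriminant $\Delta$, and norm $\mathrm N$. Fix a modulus $q\ge2$. The letter $\sigma$ ranges over the complex embeddings of $K$.

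The numbers $\sigma\omega_i$ are eigenvalues of short integer matrices, and $|\det(\sigma\omega_i)|\ge1$. By Cramer's rule, an element of $O$ is therefore short if all its conjugates have absolute value at most $2^{\mathrm{poly}}$.

The next two lemmas adapt compact representations [6, 22] to congruence and sign conditions.

**Lemma 6.1.** *Let $0\ne\alpha\in O$. Put $C=2q|\Delta|\max_\sigma\sum_i|\sigma\omega_i|$ and $\kappa=d\log C+\log|\mathrm N\alpha|$. For every $s\in[0,1]$, there is $\alpha_s\in1+qO$ with $|\mathrm N\alpha_s|\le\exp\kappa$ and*
$$\big|\log|\sigma\alpha_s|-s\log|\sigma\alpha|\big|\le\kappa\quad\text{for all }\sigma .$$

*Proof.* Minkowski's theorem gives a nonzero $\beta\in O$ with $|\sigma\beta|\le2|\Delta|\,|\sigma\alpha|^s$ for all $\sigma$. Reduce $1$ modulo the lattice $q\beta O$ to an element $\alpha_s=q\beta\sum_i t_i\omega_i$ with $0\le t_i<1$. Then $\alpha_s\in1+qO$, so $\alpha_s\ne0$. Moreover, $|\sigma\alpha_s|\le C|\sigma\alpha|^s$, which gives both upper bounds. The lower bound follows from
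$$1\le|\mathrm N\alpha_s|\le\frac{|\sigma\alpha_s|}{|\sigma\alpha|^s}\,C^{d-1}|\mathrm N\alpha|^s.\qquad∎$$

Given a set $T$ of real embeddings, call a generator $\alpha$ of an ideal *good* if $\alpha\equiv^*1$ and $\alpha$ is positive at $T$.

**Lemma 6.2.** *Given $O$, $q$, $T$ and a nonzero ideal $\mathfrak n\subseteq O$, the existence of a good generator of $\mathfrak n$ has a certificate.*

*Proof.* The certificate consists of ideals $\mathfrak n_0,\dots,\mathfrak n_t=\mathfrak n$ and elements $\gamma_0,\dots,\gamma_t\in K^\times$ such that
$$\mathfrak n_0=\gamma_0O,\qquad\mathfrak n_i=\gamma_i\mathfrak n_{i-1}^2,\qquad\gamma_i\equiv^*1,\qquad\gamma_t\text{ is positive at }T.$$
These conditions can be checked in polynomial time. They imply that $\prod_i\gamma_i^{2^{t-i}}$ is a good generator.

Conversely, choose a good generator $\alpha$ that minimizes $\lambda=\max_\sigma\big|\log|\sigma\alpha|\big|$. The number $\kappa$ of Lemma 6.1 is polynomial in the input size, since $|\mathrm N\alpha|=[O:\mathfrak n]$. Counting Hermite normal forms shows that at most $Q=\lceil1+\exp\kappa\rceil^{d^2}$ ideals have norm at most $\exp\kappa$.

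Among the $Q+1$ values $0,\frac1{2Q},\dots,\frac12$, there are thus $s<s'$ with $\alpha_sO=\alpha_{s'}O$. Then $\alpha(\alpha_s/\alpha_{s'})^2$ is another good generator. Minimality gives $\lambda\le(1-1/Q)\lambda+4\kappa$, so $\lambda\le4\kappa Q$.

Take $t=\lceil\log_2(4\kappa Q)\rceil$, which is polynomial. Put $\beta_i=\alpha_{2^{i-t}}$ for $i<t$, and $\beta_t=\alpha$. Define
$$\mathfrak n_i=\beta_iO,\qquad\gamma_0=\beta_0,\qquad\gamma_i=\beta_i/\beta_{i-1}^2\quad(i\ge1).$$
All the conditions hold. The ideals are short because their norms are at most $\exp\kappa$. The conjugates of $\gamma_i$ have absolute value at most $\exp(3\kappa+1)$, and $\gamma_i$ has a denominator at most $\exp(2\kappa)$. Hence the $\gamma_i$ are short too. ∎

### 6.2 Simple algebras

**Lemma 6.3.** *Let $\Lambda$ be a maximal order in a simple $\mathbb Q$-algebra $B$. Let $q\ge2$ and $\delta$ be coprime integers, and let $h\in\Lambda$ satisfy $\delta\in\Lambda_ph$ for all $p\mid\delta$. Put $\mathfrak a=\Lambda h+\Lambda\delta$. Given these data, the existence of $b\equiv^*1$ with $\mathfrak a=\Lambda b$ has a certificate.*

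*Proof.* We use the notation of Theorem 2.3. Define $\eta\in\hat B^\times$ by $\eta_p=h$ for $p\mid\delta$ and $\eta_p=1$ otherwise. Then $\hat{\mathfrak a}=\hat\Lambda\eta$. The ideal $\mathfrak n=\mathrm{nrd}(h)O+\delta^\nu O$ satisfies $\hat{\mathfrak n}=\mathrm{nrd}(\eta)\hat O$. It is computable in polynomial time, since the characteristic polynomial of $h$ acting on $B$ over $K$ is the $\nu$-th power of the reduced one.

*Case 1: $B$ is not a totally definite quaternion algebra.* We claim that $b$ exists iff $\mathfrak n$ has a good generator with respect to the ramified set $T$. Then Lemma 6.2 applies.

If $b$ exists, then $\mathrm{nrd}(b)$ is a good generator. Conversely, let $\alpha$ be one. By parts (1) and (4) of Theorem 2.3, there are $b_0\in B^\times$ and $u\in\hat\Lambda^\times(q)$ with
$$\mathrm{nrd}(b_0)=\alpha=\mathrm{nrd}(u\eta).$$
The open set $\hat\Lambda^\times(q)\,\eta b_0^{-1}$ therefore meets $\hat B^1$. By strong approximation, it contains some $b_1\in B^1$. The element $b=b_1b_0$ lies in $\hat\Lambda^\times(q)\eta$. Hence $\Lambda b=\mathfrak a$ and $b\equiv^*1$.

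*Case 2: $B$ is a totally definite quaternion algebra.* The certificate consists of an element $g\in B$ with $g\equiv^*1$, an ideal $\mathfrak z\subseteq O$ with $\mathfrak a=\mathfrak z\Lambda g$, and a certificate that $\mathfrak z$ has a generator $\zeta\equiv^*1$. Then $b=\zeta g$ is as required.

Conversely, suppose that $b$ exists. Apply Lemma 6.1 to the generator $\alpha=\mathrm{nrd}(b)$ of $\mathfrak n$. Put $\zeta=\alpha_{1/2}$, $\mathfrak z=\zeta O$ and $g=b/\zeta$. It remains to see that $g$ is short. We have $\mathrm N(\zeta)g\in\Lambda$ and
$$\mathrm{Tr}_{K/\mathbb Q}\,\mathrm{nrd}(g)=\sum_\sigma\frac{\sigma\alpha}{(\sigma\zeta)^2}\le d\exp(2\kappa).$$
The quadratic form on the left is positive definite, and its Gram matrix on $\Lambda$ is short and half-integral. Its least eigenvalue is therefore at least $2^{-\mathrm{poly}}$. This bounds the coordinates of $g$. ∎

### 6.3 Unimodular points of linear cosets

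We include a congruence condition in the next theorem because Section 7 needs it.

**Theorem 6.4.** *Given a linear coset $L\subseteq\mathrm M_n(\mathbb Q)$, an integer $m\ge1$ and an integer matrix $r$, the existence of a unimodular $x\in L$ with $x\equiv r\pmod m$ has a certificate.*

*Proof.* The verifier first guesses a short invertible element of $L$, which exists by the grid argument of Lemma 5.3. It computes $\mathcal A=\mathcal A_L$, its radical $J$, and $B=\mathcal A/J$. A bar denotes the image in $B$. It also computes the lattices
$$H=L\cap\mathrm M_n(\mathbb Z),\qquad E=\mathcal A\cap\mathrm M_n(\mathbb Z),$$
a maximal order $\Lambda$ of $B$, and an integer $c\ge1$ with $c\Lambda\subseteq\bar E$ and $c\bar E\subseteq\Lambda$. Thus $\bar E_p=\Lambda_p$ for $p\nmid c$. Put $q=2cm$.

**The certificate.** It contains $y,y'\in H$ such that, with $\delta=\det y$,
$$y\equiv r\pmod m,\qquad\gcd(\delta,q)=1,\qquad\gcd(\det y',2\delta)=1.\tag{2}$$
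Put $h=c\det(y')\,y'^{-1}y\in cE$ and $\mathfrak a=\Lambda\bar h+\Lambda\delta$. The rest of the certificate shows that
$$\mathfrak a=\Lambda b\quad\text{for some }b\equiv^*1.\tag{3}$$

To see that (3) can be certified, note that $\delta y^{-1}y'\in E$ and $(\delta y^{-1}y')h=c\det(y')\delta$. Hence $\delta\in\Lambda_p\bar h$ for all $p\mid\delta$. As $\Lambda$ is a product of maximal orders of the simple factors of $B$, we can apply Lemma 6.3 in each factor.

Define $w\in\mathrm{GL}_n(\hat{\mathbb Z})$ by $w_p=y'$ for $p\mid\delta$ and $w_p=y$ otherwise. Put $\epsilon=w^{-1}y\in\hat{\mathcal A}^\times$. Then
$$w\equiv r\pmod m,\qquad\hat{\mathfrak a}=\hat\Lambda\bar\epsilon,\qquad\epsilon_p=1\ \text{ for }p\mid q.$$

**Completeness.** Let $x$ be a solution, so that $H=xE$. By reducing its coordinates in a basis of $H$, choose a short $y\in x+cqH$ and then a short $y'\in x+2\delta H$. These satisfy (2). The element $e=x^{-1}y$ lies in $1+cqE$, so $\bar e\in1+q\Lambda$.

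For $p\mid q$, we have $\mathfrak a_p=\Lambda_p=\Lambda_p\bar e$. For $p\nmid q$, we have $\epsilon_p=(w_p^{-1}x)e$ with $w_p^{-1}x\in E_p^\times$, so again $\mathfrak a_p=\Lambda_p\bar e$. Hence (3) holds with $b=\bar e$.

**Soundness.** Assume (2) and (3). Then $v=\bar\epsilon b^{-1}$ lies in $\hat\Lambda^\times(q)$. Since $q\Lambda\subseteq m\bar E$, both $v$ and $v^{-1}$ lift to $1+m\hat E$. Let $u$ be such a lift of $v$. The kernel of the reduction is nilpotent, so $u\in\hat E^\times$. Also lift $b$ to $a\in\mathcal A^\times$, and put
$$x_0=ya^{-1}\in L,\qquad x_1=wu\in\mathrm{GL}_n(\hat{\mathbb Z}).$$
Then $x_1\equiv r\pmod m$.

The element $x_0^{-1}x_1=a\epsilon^{-1}u$ has image $1$ in $\hat B$. Hence $x_1\in x_0(1+\hat J)$. Elements of $\hat J$ are nilpotent, so
$$\det x_0=\det x_1\in\mathbb Q\cap\hat{\mathbb Z}^\times=\{\pm1\}.$$
The rational vector space $J$ is dense in $\hat J$. Therefore some $x\in x_0(1+J)\subseteq L$ lies in the open set $x_1+m\mathrm M_n(\hat{\mathbb Z})$. This $x$ is an integer matrix, is congruent to $r$, and has determinant $\det x_0=\pm1$. ∎

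**Corollary 6.5.** *$\mathrm{ETIM}_{\mathbb Z}\in\mathsf{NP}$ and $\mathrm{BisimFD}_{\mathbb Z}\in\mathsf{NEXP}$. Moreover, $\mathrm{posFF}_{\mathbb Z}$ is $\mathsf{NP}$-complete.*

*Proof.* Guess a short invertible rational solution of the ETIM instance. By Lemma 5.1, it shows that the solution space is a linear coset. Now apply Theorem 6.4 with $m=1$. The other upper bounds follow from Proposition 4.2.

For hardness, the reduction from Clique in [4] compares chains of diagonal $0/1$ matrices. Each such chain splits along the coordinates into interval representations. Two of them that are isomorphic over $\mathbb Q$ have the same interval multiplicities, so they are isomorphic by permutation matrices. These instances therefore have the same answer over $\mathbb Z$ as over $\mathbb Q$. ∎

## 7 Quantifier elimination over the integers

### 7.1 The span of a congruence subgroup

For a subalgebra $\mathcal A\subseteq\mathrm M_n(\mathbb Q)$, put
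$$\Gamma(\mathcal A,m)=\{u\in\mathcal A:\ u\text{ is unimodular and }u\equiv1\ (\mathrm{mod}\ m)\}.$$
Let $\mathcal A^\circ$ be the $\mathbb Q$-span of $\Gamma(\mathcal A,3)$. It can be smaller than $\mathcal A$. For example, $\mathcal A^\circ=\mathbb Q$ if $\mathcal A\cong\mathbb Q(i)$. For this reason, the dimension test in Lemma 5.4 fails over $\mathbb Z$.

Recall that a *CM field* $K$ is a totally imaginary quadratic extension of a totally real field $K^+$.

**Lemma 7.1.**

1. *Every subgroup of finite index in $\Gamma(\mathcal A,3)$ spans $\mathcal A^\circ$.*
2. *$\mathcal A^\circ$ is computable from $\mathcal A$ in polynomial time.*

*Proof.* (1) Let $u\in\Gamma(\mathcal A,3)$. The subgroup contains $u^t$ for some $t\ge1$. Since $u\equiv1\pmod3$, the $3$-adic logarithm and exponential converge, and $u=\exp(t^{-1}\log u^t)$. Thus $u$ lies in the closed subalgebra $\mathbb Q_3[u^t]$. As $u$ is rational, it lies in $\mathbb Q[u^t]$, which is contained in the span of the subgroup.

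(2) The radical $J$ is contained in $\mathcal A^\circ$, because $1+3v\in\Gamma(\mathcal A,3)$ for every integer matrix $v\in J$. Write $\mathcal A/J=\prod_iB_i$, with centers $K_i$ and maximal orders $\Lambda_i$. Define
$$S_i=\begin{cases}B_i&\text{if $B_i$ is noncommutative and not a totally definite quaternion algebra},\\K_i^+&\text{if $B_i=K_i$ is a CM field},\\K_i&\text{otherwise.}\end{cases}$$
We claim that all sufficiently small subgroups $\Delta_i$ of finite index in $\Lambda_i^\times$ span $S_i$.

In the first case, choose a prime $p$ with $(\Lambda_i)_p\cong\mathrm M_\nu(O_p)$, where $O$ is the ring of integers of $K_i$ and $\nu\ge2$. By strong approximation, the $p$-adic closure of $\Delta_i$ contains a subgroup of finite index in $\mathrm{SL}_\nu(O_p)$. Hence it contains a positive power of every elementary matrix. These powers generate $(B_i)_p$ as a $\mathbb Q_p$-algebra, so $\Delta_i$ spans $B_i$.

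In the other two cases, the units of the ring of integers of $S_i$ have finite index in $\Lambda_i^\times$, by Dirichlet's unit theorem and Theorem 2.3(3). We may therefore assume $\Delta_i\subseteq S_i$. Its span is a subfield with the same unit rank as $S_i$. By Dirichlet's theorem, only a CM field has a proper subfield of equal unit rank. Since $S_i$ is not a CM field, the claim follows.

Units lift modulo nilpotent ideals, and the unit groups of any two orders in the same algebra are commensurable. The image of $\Gamma(\mathcal A,3)$ in $\mathcal A/J$ is thus commensurable with $\prod_i\Lambda_i^\times$. Choose the $\Delta_i$ so that $\prod_i\Delta_i$ lies in this image, and so that $\Delta_i=\{1\}$ whenever $S_i=\mathbb Q$. By (1), this product spans $\mathcal A^\circ/J$.

The differences of elements of $\Delta_i$ span a two-sided ideal of the simple algebra $S_i$. This ideal is nonzero if $S_i\ne\mathbb Q$. Consequently,
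$$\mathcal A^\circ/J=\mathbb Q\cdot1+\bigoplus_{i:\,S_i\ne\mathbb Q}S_i.$$
The right-hand side is computable by Section 2.4, and no maximal order is needed for this. To recognize a CM field and find $K_i^+$, list the automorphisms of $K_i$ by factoring its defining polynomial over $K_i$ [18], and test the fixed fields of the involutions. ∎

### 7.2 Integral types

Fix a sentence (1) over $\mathbb Z$, and form the families $\mathcal L_j$ over $\mathbb Q$. For $L\in\mathcal L_j$ with $j\ge1$, let $s_L$ be the map of Lemma 5.2 for $\mathcal A_L$. Compute an integer $c_L\ge1$ such that $c_Ls_L$ maps integer matrices to integer matrices. Define
$$m_k=3,\qquad m_{j-1}=m_j\prod_{L\in\mathcal L_j}c_L.$$
By Lemma 5.3, there are doubly exponentially many spaces $L$, each with a description of exponential size. All families and moduli can therefore be computed in doubly exponential time.

The *integral type* of a unimodular $x\in\mathcal M_j$ is the pair $([x],\,x\bmod m_j)$. For unimodular $x\in\mathcal M_{j-1}$, a space $L\in\mathcal L_j$ and a residue $\rho$ modulo $m_j$, put
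$$\Phi_L(x,\rho)=\{z\in L:\ z\text{ is unimodular},\ \pi z=x,\ z\equiv\rho\ (\mathrm{mod}\ m_j)\}.$$

**Lemma 7.2.** *The set $\Phi_L(x,\rho)$ is nonempty iff $[x]\subseteq\pi L$ and some unimodular $z\in L$ satisfies*
$$z\equiv\rho\pmod{m_j},\qquad\pi z\equiv x\pmod{m_{j-1}}.$$

*Proof.* Necessity is clear. For sufficiency, put $u=(\pi z)^{-1}x$. Since $x\in\pi L$, the matrix $u$ lies in $\pi\mathcal A_L$. It is unimodular and congruent to $1$ modulo $c_Lm_j$. Hence $\tilde u=1+s_L(u-1)$ is an integer matrix congruent to $1$ modulo $m_j$.

By Lemma 5.2, the eigenvalues of $\tilde u$ are algebraic units. Its determinant is thus both an integer and an algebraic unit, so it equals $\pm1$. Therefore $z\tilde u\in\Phi_L(x,\rho)$. ∎

For $L\in\mathcal L_j$, define the subalgebra $\mathcal N_L=\mathbb Q\cdot1+(\mathcal A_L\cap\ker\pi)$.

**Lemma 7.3.** *A unimodular $x\in\mathcal M_{j-1}$ has a unimodular extension of integral type $(L,\rho)$ iff*

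1. *$\Phi_L(x,\rho)\ne\emptyset$, and*
2. *no $L'\in\mathcal L_j$ with $L'\subsetneq L$ satisfies both $\Phi_{L'}(x,\rho)\ne\emptyset$ and $\mathcal N_{L'}^\circ=\mathcal N_L^\circ$.*

*Proof.* We omit $x$ and $\rho$ from the notation. The only unimodular scalar matrix congruent to $1$ modulo $3$ is the identity. Since $3\mid m_j$, it follows that
$$\Gamma_L:=\Gamma(\mathcal N_L,m_j)=\{u\in\Gamma(\mathcal A_L,m_j):\pi u=1\}.$$
Thus $\Phi_L$ is empty or a left coset of $\Gamma_L$, and likewise for each $L'$. The extensions of type $(L,\rho)$ are the elements of
$$\Phi_L\setminus\bigcup_{L'\subsetneq L}\Phi_{L'}.\tag{4}$$
In particular, condition (1) is necessary.

Suppose that $L'$ violates condition (2). Then $\Gamma_L\subseteq\mathcal N_L^\circ\subseteq\mathcal N_{L'}$, so $\Gamma_L=\Gamma_{L'}$. Hence $\Phi_{L'}=\Phi_L$, and the set (4) is empty.

Conversely, suppose that $\Phi_L$ is nonempty and the set (4) is empty. After a translation, $\Gamma_L$ is covered by cosets of the groups $\Gamma_{L'}$ with $L'\subsetneq L$ and $\Phi_{L'}\ne\emptyset$. By Theorem 2.1, one of these groups has finite index in $\Gamma_L$. It then has finite index in both $\Gamma(\mathcal N_L,3)$ and $\Gamma(\mathcal N_{L'},3)$. Lemma 7.1(1) gives $\mathcal N_{L'}^\circ=\mathcal N_L^\circ$, so condition (2) fails. ∎

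**Theorem 7.4.** $\mathrm{TIM}_{\mathbb Z}\in\mathsf{2AEXP}_{\mathrm{poly}}$.

*Proof.* By Lemmas 7.2 and 7.3, the set of integral types of the unimodular extensions of $x$ depends only on the integral type of $x$. As in Theorem 5.5, the sentence is therefore decided by a game of $k$ rounds on integral types. A move has doubly exponential size.

The condition of Lemma 7.2 is an NP query on data of that size: guess the residue of $z$ modulo $m_{j-1}$, check the two congruences, and apply Theorem 6.4. The algebras $\mathcal N_L^\circ$ are computed by Lemma 7.1(2). The legality of a move is thus decidable in doubly exponential time with an NP oracle. Since $\mathsf P^{\mathsf{NP}}\subseteq\Sigma_2^{\mathsf p}\cap\Pi_2^{\mathsf p}$, this test costs doubly exponential time and a constant number of alternations. The whole game uses $O(k)$ alternations. ∎

## 8 Lower bounds for model checking

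Let $\mathrm{Th}(R,+,1)$ be the first-order theory of $R$ with addition, equality and the constant $1$.

**Lemma 8.1.** $\mathrm{Th}(R,+,1)\le_{\mathrm P}\mathrm{FF}_R$.

*Proof.* Consider a sentence $Q_1\xi_1\cdots Q_k\xi_k:\psi$, where $\psi$ is a Boolean combination of equations $a_0+\sum_ia_i\xi_i=0$. After evaluating constant equations, we may assume that $(a_1,\dots,a_k)\ne0$ in each of them.

**The chain.** Start with $c_0<\dots<c_k$. Let $F(c_i)=R^{i+1}$, with basis $e_0,\dots,e_i$, and let $F(c_{i-1}\le c_i)$ be the inclusion $\iota_i$.

**Tests.** Let $U,U'$ be subspaces of equal dimension in the span of $e_0,\dots,e_i$ over the fraction field of $R$. Attach a new maximal element $t$ directly above $c_i$. Put $F(t)=R^N$, where $N>k+1$ is the least dimension not yet used. Choose maps $A,M:R^{i+1}\to R^N$ with kernels $U\cap R^{i+1}$ and $U'\cap R^{i+1}$, both mapping onto the first $i+1-\dim U$ coordinates. Set $F(c_i\le t)=A$. Then
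$$F,f,c_i\models\langle M\rangle\top\iff fU=U'.$$
Indeed, the dimension forces the transition to $t$, and $Mf=f'A$ implies that $Mf$ and $A$ have the same kernel. Conversely, two surjections with the same kernel differ by an automorphism of their image, which extends to $R^N$. The poset remains a tree, so its other maps are defined by composition.

**Quantifiers.** Say that $f\in\mathrm{GL}_{i+1}(R)$ *encodes* the row vector $\xi\in R^i$ if
$$f=\begin{pmatrix}\lambda&\lambda\xi\\0&\mu I_i\end{pmatrix}\quad\text{with }\lambda,\mu\in R^\times .$$
For $i\ge1$, let $G_i$ be the conjunction of two tests at $c_i$, which say that $f$ preserves $\mathrm{span}(e_0,e_i)$ and $\mathrm{span}(e_0,e_1+\dots+e_i)$.

Suppose that $f$ encodes $(\xi_1,\dots,\xi_{i-1})$. The modality $\langle\iota_i\rangle$ must move to $c_i$ and choose an automorphism $f'$ that restricts to $f$. The first test forces $f'e_i=\lambda\xi_ie_0+\mu'e_i$ for some $\xi_i\in R$ and $\mu'\in R^\times$. For $i\ge2$, the second forces $\mu'=\mu$. So every choice satisfying $G_i$ encodes a vector $(\xi_1,\dots,\xi_i)$, and every value $\xi_i\in R$ occurs.

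**Equations.** Put $a=\sum_{i\ge0}a_ie_i$ and $a'=a-a_0e_0\ne0$. If $f$ encodes $\xi\in R^k$, then
$$fa=\lambda\Big(a_0+\sum_{i\ge1}a_i\xi_i\Big)e_0+\mu a'.$$
The equation therefore holds iff $f$ maps the line through $a$ to the line through $a'$. This is a test at $c_k$.

**The formula.** Let $P_k$ be $\psi$ with each equation replaced by its test. Put
$$P_{i-1}=\begin{cases}\langle\iota_i\rangle(G_i\wedge P_i)&\text{if }Q_i=\exists,\\\neg\langle\iota_i\rangle(G_i\wedge\neg P_i)&\text{if }Q_i=\forall.\end{cases}$$
By downward induction, an encoding of $(\xi_1,\dots,\xi_i)$ satisfies $P_i$ iff the rest of the sentence holds at these values. Every automorphism of $R^1$ encodes the empty vector. Hence the sentence is true iff $F,c_0\models[R^1]P_0$. The construction takes polynomial time. ∎

The next proposition collects known lower bounds. For characteristic zero, we recall the argument to make clear that it needs no order relation.

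**Proposition 8.2** ([12, 3, 7]). *$\mathrm{Th}(R,+,1)$ is $\mathsf{PSPACE}$-hard for every $R$, $\mathsf{AEXP}_{\mathrm{poly}}$-hard for fields of characteristic zero, and $\mathsf{2AEXP}_{\mathrm{poly}}$-hard for $R=\mathbb Z$.*

*Proof.* Equations $\xi=0$ simulate quantified Boolean variables, which gives the first claim. The third is the theorem of [7] that Presburger arithmetic without order is as hard as Presburger arithmetic.

For the second, put $N_t=2^{2^t}$. Following Fischer and Rabin, we construct a formula $\mathrm{mul}_t(x,y,z)$ expressing that $x\in\{0,\dots,N_t-1\}$ and $z=xy$. The case $t=0$ is immediate. The integers in $[0,N_t^2)$ are exactly the numbers $x_1x_2+x_3+x_4$ with integers $x_i\in[0,N_t)$. Accordingly, $\mathrm{mul}_{t+1}$ asserts that there are $w,x_i,z_i$ with $x=w+x_3+x_4$ and $z=z_1+z_3+z_4$, such that $\mathrm{mul}_t$ holds for each of
$$(x_1,x_2,w),\quad(x_2,y,z_2),\quad(x_1,z_2,z_1),\quad(x_3,y,z_3),\quad(x_4,y,z_4).$$
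By quantifying universally over these five triples, we need only one copy of $\mathrm{mul}_t$. The formulae therefore have size polynomial in $t$.

They define $\{0,\dots,N_t-1\}$ with its addition and multiplication relations. In these structures, a fixed first-order formula defines the relation "bit $i$ of $x$ is $1$" [15, Theorem 1.17]. We can thus quantify over bit strings of length $2^t$ and do arithmetic on their positions.

A language in $\mathsf{AEXP}_{\mathrm{poly}}$ is defined by polynomially many quantifiers over strings of exponential length, followed by a deterministic exponential-time test. We express the test by quantifying over its computation tableau and checking the tableau locally. A polynomial value of $t$ suffices. ∎

Lemma 8.1 and Proposition 8.2 give the following theorem, which completes the proof of Theorem 1.

**Theorem 8.3.** *$\mathrm{FF}_R$ is $\mathsf{PSPACE}$-hard for every field, $\mathsf{AEXP}_{\mathrm{poly}}$-hard for fields of characteristic zero, and $\mathsf{2AEXP}_{\mathrm{poly}}$-hard for $R=\mathbb Z$. This holds even if the poset is a tree and all objects are free.*

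## 9 Conclusions

Model checking for the full diagrammatic path logic is decidable over every field and over the integers, and it has exactly the complexity of the additive theory of the coefficients. Without negation, the integer problem is NP-complete, as it is over fields. In particular, finite natural homology diagrams can be model checked and compared with their integer coefficients, torsion included.

The exact complexity of bisimilarity over $\mathbb Z$ remains open, since we have no lower bound matching NEXP. Is $\mathrm{ETIM}_{\mathbb Z}$ also in coNP? What is the complexity of model checking over $\mathbb Z$ when the nesting depth of negations is fixed?
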